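\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\Eth}{E_{\rm th}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Tetraquarks in the flip-flop model:\\ stability for every mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the flip-flop interaction binds $(QQ\bar q\bar q)$ below its
two-meson threshold for every ratio $M/m$ of the quark masses, including
$M=m$. This holds for any confining quark--antiquark potential whose curvature
lies between those of the Coulomb and harmonic potentials. For linear
confinement, the two quarks may also have arbitrary, different masses.
The best previous analytic proof in the string model required a linear
potential and $M/m>6402$.
\end{abstract}

\section{Introduction}
Two heavy quarks and two light antiquarks in a flavour-independent potential
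form a stable hadron when the mass ratio $M/m$ is large enough
\cite{ART,Early}. This mechanism was reviewed by Richard \cite{Review},
together with its analogue in the hydrogen molecule, and it has received much
attention since the discovery of the $T_{cc}^+$ \cite{LHCb}. How large the
ratio must be depends on how the quark--antiquark potential is extended to four
bodies. With pairwise colour forces, numerical studies find no binding
for equal masses. See \cite{Richard26} for a recent account.

The string picture suggests another extension, in which the gluon field
chooses the cheaper of the two quark--antiquark pairings. This is the
{\em flip-flop} model \cite{Miyazawa,Lenz}. The rearrangement is seen on the
lattice \cite{Lattice}, along with a third, connected, string configuration.

Lenz et al.\ \cite{Lenz} found a shallow bound state for equal masses and
harmonic forces, where the variables separate. For linear confinement, Carlson
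and Pandharipande \cite{CP} found none. Vijande et al.\ \cite{VVR,VVR2} later
obtained binding numerically, at several values of $M/m$ between 1 and 10. The
effect is only 0.7\% of the threshold energy at $M=m$, so that any crude
estimate misses it. To our knowledge, the best analytic result is that of Ay,
Richard and Rubinstein \cite{ARR}, who used the connected string to prove
stability in the linear model for $M/m>6402$.

It is shown here that no condition on $M/m$ is needed, that the connected
string can be omitted, and that the potential need not be linear. The results
are stated in Sec.~\ref{se:model}. The first is proved in
Secs.~\ref{se:meson}--\ref{se:geometry}, and the second, which concerns
configurations such as $(bc\bar u\bar d)$, in Sec.~\ref{se:unequal}.
As in the theory of bent waveguides \cite{Guides}, our trial functions are
built on the exact threshold wave function, so the threshold energy cancels
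identically.

\section{Stability in the flip-flop model}
\label{se:model}
The quarks are labelled 1 and 2, and the antiquarks 3 and 4. The meson
potential $v(r)$ is twice continuously differentiable for $r>0$, and obeys
\begin{equation}
\label{class}
v(\infty)=+\infty,\qquad -2v'\le r\,v''\le v'.
\end{equation}
The inequalities say that $r^2v'$ is non-decreasing and $v'/r$ non-increasing.
They are saturated by the Coulomb and harmonic potentials, respectively. The
class (\ref{class}) contains every Coulomb-plus-linear potential, the
logarithm, and $A+Br^\beta$ with $B>0$ and $0<\beta\le2$. In particular, it
contains the central potential with $\beta=0.1$ used in \cite{Review}.

The four-body Hamiltonian is
\begin{equation}
\label{H}
\begin{gathered}
H=\sum_{i=1}^4\frac{\bv p_i^2}{2m_i}+V,\qquad V\le\min(V_A,V_B),\\
V_A=v(r_{13})+v(r_{24}),\qquad V_B=v(r_{14})+v(r_{23}).
\end{gathered}
\end{equation}
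Equality defines the flip-flop model. The inequality also covers the potential
of \cite{VVR,ARR}, where the minimum includes the connected string. Let $E_4$
be the bottom of the spectrum of $H$, with the centre-of-mass motion removed,
and $\Eth$ the sum of the ground-state energies of the two mesons. We prove
two statements.

\medskip\noindent
{\bf I.} {\em For any potential obeying (\ref{class}) and any masses
$(M,M,m,m)$,}
\begin{equation}
\label{main}
E_4<\Eth.
\end{equation}

\noindent
{\bf II.} {\em For a linear potential, (\ref{main}) holds for any masses such
that $m_3=m_4$ or $m_1=m_2$.}
\medskip

The mass configurations in II are those for which the two pairings have the
same threshold. For four unit charges, the stability of the same
configurations was established with numerical help in \cite{VFR}.

In the flip-flop and string models, (\ref{main}) implies a normalizable ground
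state, by the usual localization argument. At large hyperradius $\varrho$,
divide the configuration space into a narrow cone around $r_{13}=r_{24}=0$,
another around $r_{14}=r_{23}=0$, and the rest, at a cost $O(\varrho^{-2})$ in
kinetic energy. In the rest, every string configuration contains a long string,
and the energy tends to infinity with $\varrho$. In the first cone,
$V\ge\min(V_A,C)$ with $C\to\infty$, and the lowest energy in this truncated
potential tends to $\Eth$. The second cone is similar. The bottom of the
essential spectrum is the limit of the lowest energy outside a large ball
\cite{Persson}, so the spectrum below $\Eth$ is discrete.

As in \cite{VVR,ARR}, $V$ is an adiabatic, spin-independent potential from
which colour has been eliminated, and the constituents are treated as
distinguishable. Restoring colour and Fermi statistics is known to reduce the
binding \cite{VVR2}, and I and II do not apply to such coupled-channel models.
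Nor do they give a useful estimate of the binding energy.

\section{Shape of the meson wave function}
\label{se:meson}
Let $\phi(r)>0$ be the meson ground state, with energy $E_2$ and reduced mass
$\mu$, and let $w=-\phi'/\phi$. We need the properties
\begin{equation}
\label{shape}
w>0,\qquad w'\ge0,\qquad (w/r)'\le0.
\end{equation}
They say that $\ln\phi$ is a concave function of the vector $\bv r$ and a
convex function of $r^2$. Results of this type are known from the work of
Baumgartner, Common, Grosse, Martin and Stubbe \cite{GM}. A proof is included
for completeness.

By (\ref{class}), $v'>0$, and $v$ has at worst a Coulomb singularity. Hence
$\phi$ is bounded, and $w$ is bounded near the origin. With $U=2\mu(v-E_2)$,
the function $r^2\phi'$ starts from zero, and its derivative $r^2U\phi$ changes
sign once, from negative to positive. If $r^2\phi'$ returned to zero, $\phi$
would increase from there on and would not be normalizable. Thus $w>0$.

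The radial equation reads $w'=w^2-2w/r-U$. For $Y=r^2w'$, it gives $Y(0)=0$ and
\begin{equation}
\left[\phi^2(Y+1)\right]'=-\phi^2r^2U',\qquad
(\phi^2Y')'=\phi^2\left[\frac{2Y(Y+1)}{r^2}-(r^2U')'\right].
\end{equation}
If $Y$ takes a negative value, there is a point with $-1<Y<0$ and $Y'<0$. By
the second equation, $Y'$ then stays below a negative constant until $Y$
reaches $-1$. By the first, $w'\le-C/(r\phi)^2$ at large $r$, with $C>0$. Since
$r\phi$ is square integrable, $\int^\infty(r\phi)^{-2}\dd r$ diverges and
$w\to-\infty$, which is impossible. Thus $w'\ge0$.

For $h=w/r$ and $J=h'$, one finds
\begin{equation}
\begin{aligned}
h''&=2h^2+(2rh-4/r)\,h'-U'/r,\\
(r^4\phi^2J')'&=r^4\phi^2\left[J\left(4/r^2+6h+2rJ\right)-(U'/r)'\right].
\end{aligned}
\end{equation}
So $r^4\phi^2J'$ increases wherever $J>0$. Suppose that $J(r_0)>0$. If
$J'(r_0)\ge0$, then $J$ increases beyond $r_0$, $h\to\infty$, and eventually
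$h''\ge h^2$. This makes $h$ diverge at a finite distance. If $J'(r_0)<0$, then
$J'\le-C/r^4$ for $r<r_0$, and $h\to-\infty$ at the origin. Both cases are
impossible, and (\ref{shape}) is proved.

\section{A trial function for $(QQ\bar q\bar q)$}
\label{se:trial}
For masses $(M,M,m,m)$, we use coordinates adapted to the two pairings, as in
\cite{Lenz},
\begin{equation}
\begin{gathered}
\bv x=\tfrac12(\bv r_1-\bv r_2+\bv r_3-\bv r_4),\qquad
\bv y=\tfrac12(\bv r_1-\bv r_2-\bv r_3+\bv r_4),\\
\bv z=\tfrac12(\bv r_1+\bv r_2-\bv r_3-\bv r_4).
\end{gathered}
\end{equation}
The quark--antiquark separations are $\bv z\pm\bv y$ in pairing $A$ and
$\bv z\pm\bv x$ in pairing $B$. The intrinsic Hamiltonian is
\begin{equation}
H=\frac{\bv p_x^2+\bv p_y^2+\bv p_z^2}{4\mu}+V
+\left(\frac1{2M}-\frac1{2m}\right)\bv p_x\cdot\bv p_y .
\end{equation}
The last term is the antisymmetric part $H_{\rm A}$ of \cite{Review}. Our trial
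function is even in $\bv x$, so this term has zero expectation value. We choose
units where $4\mu=1$.

Let $F(\bv y,\bv z)=\phi(|\bv z+\bv y|)\,\phi(|\bv z-\bv y|)$. The threshold
wave functions are $F_A=F(\bv y,\bv z)$ and $F_B=F(\bv x,\bv z)$. They obey
$\Delta F_{A,B}=(V_{A,B}-\Eth)F_{A,B}$, where $\Delta$ is the nine-dimensional
Laplacian.

For $\bv z\ne0$ and $0<\tau<F(0,\bv z)^2$, consider the set
\begin{equation}
\Omega_{\bv z,\tau}=\{\bv y:\ F(\bv y,\bv z)^2>\tau\}.
\end{equation}
It is bounded, and invariant under rotations about $\bv z$ and under
$\bv y\to-\bv y$. Since $\ln\phi$ is concave, it is convex, and its boundary is
the level surface $F^2=\tau$. Since $\ln\phi$ is convex in $r^2$, $F$ is a
non-decreasing function of $|\bv y\cdot\bv z|$ at fixed $|\bv y|$. The radius
of $\Omega_{\bv z,\tau}$ is therefore non-decreasing from the equator to the
poles. A body with all these properties will be called {\em prolate}.

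The trial function is
\begin{equation}
\label{trial}
\psi=\max(F_A,F_B)\,g_\epsilon,\qquad g=\max(|\bv x|,|\bv y|)^{-4/5},
\end{equation}
where $g_\epsilon=\min[(g-\epsilon)_+,1/\epsilon]$ is a truncation which makes
$\psi$ normalizable and of finite energy. Let $D=F_A^2-F_B^2$, which vanishes
only on a set of measure zero. Where $D>0$, we use $V\le V_A$ and the identity
\begin{equation}
\label{gs}
|\nabla(F_Ag_\epsilon)|^2+(V_A-\Eth)F_A^2g_\epsilon^2
=F_A^2|\nabla g_\epsilon|^2+\tfrac12\dv(g_\epsilon^2\nabla F_A^2).
\end{equation}
Where $D<0$, we do the same with $B$. Each divergence integrates to zero over
the whole space, and $|\nabla g_\epsilon|\le|\nabla g|$. Hence
\begin{equation}
\label{two}
\langle\psi|H-\Eth|\psi\rangle\le\int\max(F_A^2,F_B^2)\,|\nabla g|^2
+\frac12\int_{D>0}\dv(g_\epsilon^2\nabla D).
\end{equation}

The first term is finite, since
$\int|\nabla g|^2\dd^3x\propto|\bv y|^{-3/5}$. Writing the maximum as an
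integral over its levels turns this term into
$\int\dd^3z\dd\tau\,K(\Omega_{\bv z,\tau})$, with
\begin{equation}
K(\Omega)=\int_{\bv x\in\Omega\ {\rm or}\ \bv y\in\Omega}
|\nabla g|^2\dd^3x\dd^3y .
\end{equation}
In the second term, we smooth the step function of $D$ and integrate by parts.
With $\delta_\eta\ge0$ an approximate delta function, this term is the limit of
\begin{equation}
-\frac12\int\delta_\eta(D)\,g_\epsilon^2\,|\nabla D|^2\le
-\int\delta_\eta(F_A^2-F_B^2)\,g_\epsilon^2\,
|\nabla_yF_A^2|\,|\nabla_xF_B^2| .
\end{equation}
At fixed $\bv z$, one has $|\nabla_yF_A^2|\dd^3y=\dd\tau\dd\sigma_y$, where
$\dd\sigma$ is the area element of the level surface, and similarly for
$\bv x$. These convex surfaces depend continuously on $\tau$. By Fatou's lemma,
the limit is at most $-\int\dd^3z\dd\tau\,S_\epsilon(\Omega_{\bv z,\tau})$,
where
\begin{equation}
S(\Omega)=\int_{\partial\Omega}\int_{\partial\Omega}g^2\dd\sigma_x\dd\sigma_y ,
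\end{equation}
and $S_\epsilon$ is the same integral with $g_\epsilon$. As $\epsilon\to0$,
$S_\epsilon$ increases to $S$. By monotone convergence, (\ref{two}) is negative
for small $\epsilon$, and I is proved, provided that
\begin{equation}
\label{geo}
K(\Omega)<S(\Omega)\qquad\mbox{for every prolate body }\Omega .
\end{equation}
Neither the potential nor the masses appear in this inequality.

\section{An inequality for prolate bodies}
\label{se:geometry}
Let $\theta\in[0,\pi/2]$ be the polar angle, $c=\cos\theta$ and $s=\sin\theta$.
The radius $R(c)$ of $\Omega$ is absolutely continuous and non-decreasing. The
area element is $R^2j$ times the element of solid angle, where
\begin{equation}
j=\sqrt{1+t^2},\qquad t=\frac sR\frac{{\rm d}R}{{\rm d}c}\ge0 .
\end{equation}
We also introduce
\begin{equation}
a(c)=\frac1{R(c)^2}\int_0^cR^2j\dd c',\qquad
b(c)=\frac1{R(c)^3}\int_0^cR^3\dd c'.
\end{equation}

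One has $|\nabla g|^2=\frac{16}{25}\max(x,y)^{-18/5}$. For two directions with
radii $R\ge\tilde R$, the radial integral in $K$ is
\begin{equation}
\frac{16}{25}\int_{x<R\ {\rm or}\ y<\tilde R}
\frac{x^2y^2\dd x\dd y}{\max(x,y)^{18/5}}
=\frac8{15}R^{12/5}+\frac{16}{45}R^{-3/5}\tilde R^3 .
\end{equation}
The first term comes from $x<R$, and the second from $x>R$, $y<\tilde R$.
Ordering the two directions by their value of $c$ gives
\begin{equation}
S-K=32\pi^2\int_0^1I\dd c,\qquad
I=R^{12/5}\left(ja-\frac8{15}c-\frac{16}{45}b\right).
\end{equation}
For a sphere, $j=1$ and $a=b=c$, so that $K/S=8/9$.

In general $I$ is not positive, but it becomes so when a total derivative is
subtracted. The function
\begin{equation}
\Lambda=(1-c)\,R^{12/5}\left(\frac{29}{45}c-a+\frac{16}{45}b\right)
\end{equation}
vanishes at $c=0$ and $c=1$. Using $(R^2a)'=R^2j$ and $(R^3b)'=R^3$, one gets
\begin{equation}
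\label{calib}
\begin{gathered}
I-\Lambda'=R^{12/5}\left[\frac c9+(j-1)X-tZ\right],\\
X=1-c+a,\qquad Z=\frac{1-c}{s}\,\frac{116c-30a-16b}{75}.
\end{gathered}
\end{equation}
It remains to show that the bracket is positive for $0<c<1$.

By convexity and reflection symmetry, the distance $Rs$ to the axis does not
increase from the equator to the pole. The zone between the equator and $c$ has
area $2\pi R^2a$ and height $Rc$, and lies at least at a distance $Rs$ from the
axis. Also, $R(c')\ge R(c)\,s/\sqrt{1-c'^2}$ for $c'<c$. These two facts give
\begin{equation}
a\ge cs,\qquad b\ge s^3\int_0^c(1-c'^2)^{-3/2}\dd c'=cs^2 .
\end{equation}
In terms of $u=\tan(\theta/2)=(1-c)/s$, we thus have $X\ge X_0$ and $Z\le Z_0$,
with
\begin{equation}
\frac{X_0}c=\frac{2u^2}{1-u^2}+\frac{2u}{1+u^2},\qquad
\frac{Z_0}c=u\,\frac{116-30s-16s^2}{75}.
\end{equation}
Since $X_0\ge2uc$, we have $0<Z_0\le4X_0/5$. As $j^2-t^2=1$, the bracket in
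(\ref{calib}) is at least
\begin{equation}
\label{bracket}
\frac c9+(j-1)X_0-tZ_0\ge\frac c9-X_0+\sqrt{X_0^2-Z_0^2}.
\end{equation}

For $u\le1/10$, one has $X_0<c/4$, and (\ref{bracket}) is at least
$c/9-2X_0/5>0$.

For $1/10\le u<1$, it is sufficient that $X_0^2-Z_0^2>(X_0-c/9)^2$, i.e.,
\begin{equation}
18X_0/c-1-(9Z_0/c)^2>0 .
\end{equation}
Now $9Z_0/c\le u\,(14.7-6s)$, because $1.92s^2-2.4s+0.78$ has no real root. We
insert this bound with $s=2u/(1+u^2)$, and multiply by $(1-u^2)(1+u^2)^2$. The
condition becomes $P(u)>0$, where, exactly,
\begin{equation}
\begin{aligned}
P={}&216.09u^8-352.8u^7+397.09u^6-36u^5-287.09u^4\\
&+352.8u^3-181.09u^2+36u-1 .
\end{aligned}
\end{equation}
Dividing by $(u-2/5)^2$, and rounding down all the coefficients of the quotient
and of the remainder, gives
\begin{equation}
\begin{aligned}
P\ge\left(u-\tfrac25\right)^2\big[&u^4(216u^2-180u+218)
+u\,(167u^2-188u+65)\\
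&+11\,(10u-1)\big]+0.68-0.52u .
\end{aligned}
\end{equation}
Both quadratics have a negative discriminant, so $P>0$ on $[1/10,1]$. This
completes the proof of (\ref{geo}), and hence of I.

\section{Two quarks of different masses}
\label{se:unequal}
We now prove II. By charge conjugation and scaling, we may take $m_3=m_4=m$ and
$v=r$. The two mesons have different sizes, and the level sets are no longer
centrally symmetric. We use instead the fact that the Airy wave function nearly
saturates the uncertainty relation. The notation of Sec.~\ref{se:geometry} is
not kept.

\subsection{Coordinates and trial function}
Let $\phi$ be the normalized ground state of $\bv p^2+r$, with energy
$e=2.338107\ldots$ Its moments are known \cite{QR}:
\begin{equation}
\langle\bv p^2\rangle=\frac e3,\qquad
\rho^2\equiv\langle r^2\rangle=\frac{8e^2}{15},\qquad 4\pi\phi(0)^2=1 .
\end{equation}
The meson containing quark $i$ has size $\sigma_i=(1/2m_i+1/2m)^{1/3}$ and
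energy $\sigma_ie$. We measure energies in units of $\sigma_1+\sigma_2$, so
that $\Eth=e$, and define
\begin{equation}
\begin{gathered}
\bv a=\frac{\bv r_1-\bv r_3}{\sigma_1},\qquad
\bv b=\frac{\bv r_2-\bv r_4}{\sigma_2},\qquad
(\alpha,\beta)=\frac{(\sigma_1,\sigma_2)}{\sqrt{\sigma_1^2+\sigma_2^2}},\\
\bv y=\beta\bv a-\alpha\bv b,\qquad \bv z=\alpha\bv a+\beta\bv b .
\end{gathered}
\end{equation}
The exchange $3\leftrightarrow4$ leaves $\bv z$ unchanged and turns $\bv y$
into a third coordinate $\bv x$. Let $\xi=\alpha\beta\le1/2$ and
$\kappa=(\alpha-\beta)/(\alpha+\beta)$. The internal Hamiltonian of the two
mesons of pairing $A$ is
\begin{equation}
h=\xi\,\bv p_y^2+(1-\xi)\,\bv p_z^2+2\xi\kappa\,\bv p_y\cdot\bv p_z
+\frac{\alpha|\bv a|+\beta|\bv b|}{\alpha+\beta},
\end{equation}
with ground state $F(\bv y,\bv z)=\phi(a)\phi(b)$. The rest of the kinetic
energy consists of $\xi\bv p_x^2$ and of terms in $\bv p_x\cdot\bv p_y$ and
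$\bv p_x\cdot\bv p_z$. From now on, $\nabla$ acts on $(\bv y,\bv z)$, $G$ is
the positive matrix of the kinetic term of $h$,
$|\nabla u|_G^2=\nabla u\cdot G\nabla u$, and $\langle\cdots\rangle$ is the
average with weight $F^2$.

Set $r=|\bv y|$ and $s=|\bv x|$. Write $F=F_0+F_1$, where $F_0$ is the average
of $F$ over the directions of $\bv y$. Let $N(r)$ be the probability that
$|\bv y|<r$ in the state $F$, and let $f=N^{1/3}\le1$. For $s>r$, we take
\begin{equation}
\label{trial2}
\psi=\frac{Fu}s,\qquad u=f(s)+\chi\,{\rm e}^{-k(s-r)},\qquad
\chi=-f(r)\frac{F_1}F ,
\end{equation}
with $k>0$. At $s=r$, $\psi=fF_0/r$ does not depend on the directions of
$\bv x$ and $\bv y$. It therefore extends continuously to $s<r$ by the symmetry
$\bv x\leftrightarrow\bv y$.

We use $V\le V_A$ for $s>r$ and $V\le V_B$ for $s<r$, and the two regions then
contribute equally. The terms linear in $\bv p_x$ vanish on integrating over
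the direction of $\bv x$. Integrating by parts in $s$, and in $(\bv y,\bv z)$
as in (\ref{gs}), bounds $\langle\psi|H-e|\psi\rangle$ by a positive multiple
of
\begin{equation}
\label{Q}
Q=\left\langle\int_r^\infty\left[\xi(\partial_su)^2+|\nabla u|_G^2\right]\dd s
+W\,u^2\big|_{s=r}\right\rangle,
\end{equation}
where
\begin{equation}
W=\frac{\dv(F^2G\nabla r)}{2F^2}
=\frac\xi F\left(\frac Fr+\partial_rF+\kappa\,\hat{\bv y}\cdot\nabla_zF\right).
\end{equation}
The function (\ref{trial2}) is not normalizable, but cutting it off linearly
between $s=L$ and $s=2L$ changes $Q$ by an amount which vanishes as
$L\to\infty$. It is thus sufficient to show that $Q<0$.

\subsection{Three estimates}
The first estimate concerns the size of $F_1$. The angular momentum associated
with $\bv y$ acts on $F$ as
$\bv y\times\nabla_yF=-\xi\,(\bv a\times\nabla_b+\bv b\times\nabla_a)F$. Since
$\langle a\,w(a)\rangle=3/2$ and $\langle w^2\rangle=e/3$, the squared norm of
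this function is
\begin{equation}
\frac23\,\xi^2\left\langle[a\,w(b)-b\,w(a)]^2\right\rangle
=\frac43\,\xi^2\left(\frac{8e^3}{45}-\frac94\right).
\end{equation}
The last parenthesis equals $0.022327\ldots$, and $\ell(\ell+1)\ge2$ on $F_1$.
Hence
\begin{equation}
\label{d}
\|F_1\|\le d\equiv0.1221\,\xi .
\end{equation}

The second concerns the energy of $F_0$, which is the average of
$F({\cal R}\bv y,\bv z)$ over all rotations $\cal R$. In the state $F$, the
second moments of position and momentum are isotropic in six dimensions, so
they are the same in every rotated state. Each of these states thus has kinetic
energy $e/3$, and potential energy at most $\rho$. The form $h-e$ is
non-negative, hence convex, and
\begin{equation}
\label{eps}
\left\langle|\nabla(F_1/F)|_G^2\right\rangle=(F_0,(h-e)F_0)
\le\rho-\frac{2e}3<\varepsilon\equiv0.1488 .
\end{equation}

The third concerns $f$. The density $n(r)=\int F^2\dd^3z$ is radial, and it is
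log-concave as a marginal of a log-concave function \cite{Prekopa}. It is
therefore non-increasing, which gives $rN'\le3N$. The convexity of $\ln\phi$ in
$r^2$ implies $\phi(\alpha z)\phi(\beta z)\le\phi(0)\phi(z)$. Hence
$n(0)\le1/4\pi$, $N\le r^3/3$, and
\begin{equation}
\label{lambda}
0\le f'\le f/r\le3^{-1/3}<\lambda\equiv0.694 .
\end{equation}

\subsection{Energy balance}
We write $Q=Q_0+Q_1+Q_2$, according to the power of $\chi$. The leading term is
\begin{equation}
Q_0=\xi\int_0^\infty(Nf'^2-N'ff')\dd r
=-\frac{2\xi}9\int_0^\infty N^{-1/3}N'^2\dd r .
\end{equation}
The Schwarz inequality gives $\int(1-N^2)\dd r=2\int rN\dd N\le2\rho/\sqrt3$.
It also gives
\begin{equation}
\left[\int N^{-1/3}N'^2\dd r\int(1-N^2)\dd r\right]^{1/2}
\ge\int_0^1N^{-1/6}\sqrt{1-N^2}\dd N .
\end{equation}
The last integral is the beta function $\frac12B(\frac5{12},\frac32)>0.97$.
With $\rho<1.7076$, we obtain
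\begin{equation}
\label{Q0}
Q_0<-0.106\,\xi .
\end{equation}

In $Q_1$, we use the orthogonality of $F_1$ to any function of $r$ and $\bv z$
only, and integrate the term in $F_1(\partial_r+1/r)F_1$ by parts. This gives
\begin{equation}
\begin{aligned}
Q_1={}&2\xi\int F_1^2\,f(r)\left[f'(r)
+\int_0^\infty k\,{\rm e}^{-kt}f'(r+t)\dd t\right]
-2\xi\kappa\int f^2F_1\,\hat{\bv y}\cdot\nabla_zF\\
\le{}&4\xi\lambda d^2+2\xi|\kappa|\,d\sqrt{e/3}.
\end{aligned}
\end{equation}

In $Q_2$, the boundary term is
$\langle W\chi^2\rangle=-\langle\chi\nabla\chi\cdot G\nabla r\rangle$. It
cancels the cross term from the gradient of $\chi\,{\rm e}^{kr}$. Since
$|\nabla r|_G^2=\xi$, what remains is
\begin{equation}
Q_2=\xi k\langle\chi^2\rangle+\frac{\langle|\nabla\chi|_G^2\rangle}{2k}
\le\xi kd^2+\frac{(\sqrt\varepsilon+\sqrt\xi\,\lambda d)^2}{2k},
\end{equation}
where (\ref{d})--(\ref{lambda}) have been used. The best choice of $k$ gives
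$Q_2\le d\sqrt{2\xi\varepsilon}+\sqrt2\,\xi\lambda d^2$.

Finally, $\xi^2\kappa^2=\xi^2(1-2\xi)/(1+2\xi)$ is largest at
$2\xi=(\sqrt5-1)/2$, so that $\xi|\kappa|<0.151$. Together with $\xi\le1/2$,
this yields
\begin{equation}
\begin{gathered}
d\sqrt{2\xi\varepsilon}<0.0472\,\xi,\qquad
2\xi|\kappa|\,d\sqrt{e/3}<0.0326\,\xi,\\
(4+\sqrt2)\,\xi\lambda d^2<0.0141\,\xi .
\end{gathered}
\end{equation}
Adding these to (\ref{Q0}) gives $Q<-0.012\,\xi$ for all $m_1$, $m_2$ and $m$,
which proves II.

\begin{thebibliography}{99}
\bibitem{ART} J.-P. Ader, J.-M. Richard and P. Taxil, Phys. Rev. D {\bf 25}
(1982) 2370.
\bibitem{Early} S. Zouzou, B. Silvestre-Brac, C. Gignoux and J.-M. Richard,
Z. Phys. C {\bf 30} (1986) 457; L. Heller and J.A. Tjon, Phys. Rev. D {\bf 35}
(1987) 969.
\bibitem{Review} J.-M. Richard, {\em Hadrons with two heavy quarks}, Charm2000
Workshop (1994).
\bibitem{LHCb} LHCb Collaboration, Nature Phys. {\bf 18} (2022) 751.
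\bibitem{Richard26} J.-M. Richard, {\em Stability of the hydrogen molecule and
related issues}, arXiv:2606.31622.
\bibitem{Miyazawa} H. Miyazawa, Phys. Rev. D {\bf 20} (1979) 2953.
\bibitem{Lenz} F. Lenz, J.T. Londergan, E.J. Moniz, R. Rosenfelder, M. Stingl
and K. Yazaki, Ann. Phys. (N.Y.) {\bf 170} (1986) 65.
\bibitem{Lattice} F. Okiharu, H. Suganuma and T.T. Takahashi, Phys. Rev. D
{\bf 72} (2005) 014505.
\bibitem{CP} J. Carlson and V.R. Pandharipande, Phys. Rev. D {\bf 43} (1991)
1652.
\bibitem{VVR} J. Vijande, A. Valcarce and J.-M. Richard, Phys. Rev. D {\bf 76}
(2007) 114013, arXiv:0707.3996.
\bibitem{VVR2} J. Vijande, A. Valcarce and J.-M. Richard, {\em Adiabaticity and
color mixing in tetraquark spectroscopy}, arXiv:1301.6212.
\bibitem{ARR} C. Ay, J.-M. Richard and J.H. Rubinstein, {\em Stability of
asymmetric tetraquarks in the minimal-path linear potential}, arXiv:0901.3022.
\bibitem{Guides} P. Exner and P. \v Seba, J. Math. Phys. {\bf 30} (1989) 2574;
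J. Goldstone and R.L. Jaffe, Phys. Rev. B {\bf 45} (1992) 14100.
\bibitem{VFR} K. Varga, S. Fleck and J.-M. Richard, Europhys. Lett. {\bf 37}
(1997) 183.
\bibitem{Persson} A. Persson, Math. Scand. {\bf 8} (1960) 143.
\bibitem{GM} A.K. Common, A. Martin and J. Stubbe, Commun. Math. Phys.
{\bf 134} (1990) 509; H. Grosse and A. Martin, {\em Particle Physics and the
Schr\"odinger Equation} (Cambridge University Press, 1997), and references
therein.
\bibitem{QR} C. Quigg and J.L. Rosner, Phys. Rep. {\bf 56} (1979) 167.
\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34} (1973) 335.
\end{thebibliography}
\end{document}
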